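\documentclass[11pt, reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\ep}{\varepsilon}
\newcommand{\ospt}{\mathrm{ospt}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bw}{\mathbf w}
\newcommand{\sumh}{\sideset{}{^*}\sum_{h \bmod k}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Rademacher series for positive crank and rank moments}
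\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann and Mahlburg found the asymptotic expansion of the positive crank and rank moments of the partitions of $N$. The error in that expansion is exponentially large. We attach a convergent Bessel series to every root of unity, and prove that the roots of order at most $\sqrt N$ give the $r$-th moments up to an error $O(N^{(r-1-\delta)/2})$. This holds for all $r$, odd or even, with an absolute constant $\delta>0$.

For $r=1$ the error tends to zero, and we obtain exact formulas for the ospt-function and for the total size of the Durfee squares. For every $r$ we also determine the optimal exponent of the error in mean square.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

One of the best known results in the theory of partitions is the series of Hardy and Ramanujan for $p(N)$, which Rademacher \cite{Rad37} turned into the exact formula
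\begin{equation}\label{E:Rad}
p(N)=\sum_{k\ge1}\frac{2\pi}{k(24N-1)^{\frac34}}\sumh\omega_{h,k}\,e\Big(-\frac{Nh}k\Big)I_{\frac32}\Big(\frac{\pi\sqrt{24N-1}}{6k}\Big).
\end{equation}
Here $e(x):=e^{2\pi ix}$, the star restricts the sum to $(h,k)=1$, the root of unity $\omega_{h,k}:=e^{\pi is(h,k)}$ is given by a Dedekind sum, and $I_\kappa$ is the modified Bessel function. In this paper we find series of the same kind for the moments of Dyson's rank and of the Andrews--Garvan crank.

Write $M(m,N)$ and $N(m,N)$ for the numbers of partitions of $N$ with crank $m$ and with rank $m$, with the customary convention $M(1,1)=1$. Put $q:=e(\tau)$ and $P(\tau):=\prod_{j\ge1}(1-q^j)^{-1}$. For $m\ge1$ one has \cite{AG88,AS54}
\begin{equation}\label{E:gen}
P(\tau)\sum_{j\ge1}(-1)^{j-1}q^{\frac{j(\ell j-1)}2+mj}\left(1-q^j\right)=
\begin{cases}\sum_N M(m,N)q^N&\text{if }\ell=1,\\ \sum_N N(m,N)q^N&\text{if }\ell=3.\end{cases}
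\end{equation}
For $r\in\N$, Andrews, Chan, and Kim \cite{ACK13} introduced the {\it positive moments}
\[
M_r^+(N):=\sum_{m\ge1}m^rM(m,N),\qquad N_r^+(N):=\sum_{m\ge1}m^rN(m,N),
\]
and proved that $M_r^+(N)>N_r^+(N)$. They identified $M_1^+(N)$ as the sum of the sizes of the Durfee squares of all partitions of $N$, and gave a combinatorial meaning to $\ospt(N):=M_1^+(N)-N_1^+(N)$. The growth of these functions was determined by Bringmann and Mahlburg. Let $\zeta^*(s):=(1-2^{1-s})\zeta(s)$.

\begin{theorem*}[\cite{BM14}]
For fixed $r\in\N$ and $N\to\infty$,
\begin{align*}
M_r^+(N)\sim N_r^+(N)&\sim r!\,\zeta^*(r)\big(\sqrt{6N}/\pi\big)^{r}p(N),\\
M_r^+(N)-N_r^+(N)&\sim r!\,\zeta^*(r-2)\big(\sqrt{6N}/\pi\big)^{r-1}p(N).
\end{align*}
\end{theorem*}

Their proof uses only the singularity at $q=1$. It gives a full expansion in powers of $N^{-1/2}$, so the error is $O(N^{-A}e^{\pi\sqrt{2N/3}})$ for any fixed $A$. More is known for even $r$, where the generating functions are quasimodular or mock modular. In that case there are expansions with polynomial error \cite{BMR14,Rho13}, and Ahlgren and Andersen \cite{AA16} proved an exact formula for $\mathrm{spt}(N)=M_2^+(N)-N_2^+(N)$. As is pointed out in \cite{BM14}, these modular methods are not available for the odd moments, and for odd $r$ we know of no earlier expansion that includes the other roots of unity.

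To state our results, let $\ell\in\{1,3\}$ and $\phi(m):=m^r$, and define
\begin{equation}\label{E:fS}
f(x):=\Big(e\Big(-\frac x2\Big)-e\Big(\frac x2\Big)\Big)\sum_{m\ge1}\phi(m)e(mx),\qquad
S_\ell(\tau):=\sum_{j\ge1}(-1)^{j-1}e\Big(\frac{\ell j^2\tau}2\Big)f(j\tau).
\end{equation}
By \eqref{E:gen}, the products $PS_1$ and $PS_3$ generate $M_r^+(N)$ and $N_r^+(N)$. At each rational number there is an asymptotic expansion
\begin{equation}\label{E:sigma}
S_\ell\Big(\frac hk+\frac{it}{2\pi}\Big)\sim\sum_{p\ge-r}\sigma_{\ell,p}\Big(\frac hk\Big)t^p\qquad(t\to0^+),
\end{equation}
whose coefficients are given in finite terms in Proposition \ref{P:sigma}. Our counterpart of the $k$-th term of \eqref{E:Rad} is
\begin{multline}\label{E:T}
T_{\ell,k}(N):=\frac{2\pi}{k(24N-1)^{\frac34}}\sumh\omega_{h,k}\,e\Big(-\frac{Nh}k\Big)\\
\times\sum_{p\ge-r}\sigma_{\ell,p}\Big(\frac hk\Big)\Big(\frac{2\pi}{k\sqrt{24N-1}}\Big)^pI_{p+\frac32}\Big(\frac{\pi\sqrt{24N-1}}{6k}\Big).
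\end{multline}

\begin{theorem}\label{T:main}
There is an absolute constant $\delta>0$ such that the following holds for every $r\in\N$. The series \eqref{E:T} converges absolutely, and for all $N\ge1$ and $K\ge\sqrt N$,
\begin{align*}
M_r^+(N)&=\sum_{k\le K}T_{1,k}(N)+O_r\big(K^{r-1-\delta}\big),\\
N_r^+(N)&=\sum_{k\le K}T_{3,k}(N)+O_r\big(K^{r-1-\delta}\big).
\end{align*}
In particular, the error is $O_r\big(N^{(r-1-\delta)/2}\big)$ when $K=\sqrt N$.
\end{theorem}

For the first moments the expansion is therefore exact.

\begin{corollary}\label{C:exact}
Let $r=1$. For every $N\ge1$,
\[
M_1^+(N)=\sum_{k\ge1}T_{1,k}(N),\quad N_1^+(N)=\sum_{k\ge1}T_{3,k}(N),\quad
\ospt(N)=\sum_{k\ge1}\big(T_{1,k}(N)-T_{3,k}(N)\big).
\]
For large $N$, each of these numbers is the integer nearest to the sum of the terms with $k\le\sqrt N$.
\end{corollary}

Our second result gives the true size of the error on average. Let $E_K(N)$ be the error in either formula of Theorem \ref{T:main}, and set $\mathcal V(K):=\big(K^{-2}\sum_{N\le K^2}|E_K(N)|^2\big)^{1/2}$.

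\begin{theorem}\label{T:mean}
For fixed $r\in\N$ and all large $K$,
\[
\mathcal V(K)\ll K^{r-\frac32}(\log K)^4\qquad\text{and}\qquad\sup_{K\le K'\le2K}\mathcal V(K')\gg K^{r-\frac32}(\log K)^{-3}.
\]
\end{theorem}

\begin{remarks*}
{\it 1.} We have $\sigma_{\ell,-r}(0)=r!\,\zeta^*(r)$ and $\sigma_{\ell,1-r}(0)=-\frac\ell2r!\,\zeta^*(r-2)$. The theorem of Bringmann and Mahlburg thus corresponds to the first two summands of $T_{\ell,1}(N)$.

\noindent{\it 2.} By Theorem \ref{T:mean}, the exponent in Theorem \ref{T:main} cannot be lowered below $r-\frac32$, and the error is $O(K^{r-3/2+\ep})$ for almost all $N\le K^2$. We expect this bound for every $N\le K^2$, but do not prove it. The value of $\delta$ furnished by our proof is very small.

\noindent{\it 3.} For $r\ge2$ we do not claim that $\sum_kT_{\ell,k}(N)$ converges. An exact formula of the same shape does hold for every $r$ if the weight $m^r$ is first cut off; see Corollary \ref{C:allr}.
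\end{remarks*}

The proof writes $S_\ell$ near each rational as a Laplace integral and keeps the part of it that grows exponentially after multiplication by $P$. The idea of taking the principal part of an integral goes back to \cite{BM11}. Bringmann and Nazaroglu \cite{BN19} and Cesana \cite{Ces} used it to prove exact formulas for mixed false modular forms of weight $0$. Bringmann, Craig, and Nazaroglu \cite{BCN} found all exponentially growing terms in an example involving false-indefinite theta functions related to Maass forms.

Our functions behave as though they had weight $r-\frac12$, and Weil's bound for Kloosterman sums gives the error $O(K^{r-1+\ep})$. For $r=1$ this just fails to tend to zero. The Weil barrier was passed by spectral methods for $p(N)$ in \cite{AA18} and for Ramanujan's third order mock theta function in \cite{AD19}. The additional difficulty here is that each modulus carries a slowly convergent series of Kloosterman sums. We control this series by a mean value estimate, which we deduce from a theorem of Sun \cite{Sun}.

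Section \ref{S:weighted} states the main theorem for more general weights $\phi$. Section \ref{S:asymp} describes $S_\ell$ near the rationals, and Section \ref{S:circle} applies the Circle Method. Theorem \ref{T:mean} is proven in Section \ref{S:mean}. The estimates for Kloosterman sums are collected in an Appendix, which does not depend on the other sections.

\section{Weighted moments}\label{S:weighted}

\subsection{Main result for weighted moments}
Let $r\in\N$. We call $\phi:\N\to\C$ a {\it weight of degree at most $r$} if it agrees for large $m$ with a polynomial of degree at most $r$. Put
\[
\mathcal M_1(N):=\sum_{m\ge1}\phi(m)M(m,N),\qquad\mathcal M_3(N):=\sum_{m\ge1}\phi(m)N(m,N),
\]
and define $f$, $S_\ell$, $\sigma_{\ell,p}$, and $T_{\ell,k}$ by \eqref{E:fS}--\eqref{E:T}.

\begin{theorem}\label{T:weighted}
There is an absolute constant $\delta>0$ such that, for every weight $\phi$ of degree at most $r$, the series \eqref{E:T} converges absolutely and
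\[
E_K(N):=\mathcal M_\ell(N)-\sum_{k\le K}T_{\ell,k}(N)\ll_{\phi,r}K^{r-1-\delta}\qquad(1\le N\le K^2).
\]
\end{theorem}

Theorem \ref{T:main} is the case $\phi(m)=m^r$, and Corollary \ref{C:exact} follows by taking $K\to\infty$ and $K=\sqrt N$. A finitely supported weight has degree at most $1$, and $M(m,N)=N(m,N)=0$ for $m>N$. So we also obtain the following.

\begin{corollary}\label{C:allr}
Let $r,N_0\in\N$, and form $T_{\ell,k}$ with the weight equal to $m^r$ for $m\le N_0$ and to $0$ otherwise. Then $M_r^+(N)=\sum_{k\ge1}T_{1,k}(N)$ and $N_r^+(N)=\sum_{k\ge1}T_{3,k}(N)$ for $1\le N\le N_0$.
\end{corollary}

From now on we fix $\phi$, $r$, and $\ell$, drop the subscript $\ell$, and write $n:=N-\frac1{24}$. Implied constants may depend on $\phi$, $r$, and $\ep$, but an exponent $O(1)$ is always absolute.

\subsection{Generating functions}
By \eqref{E:gen} we have $\sum_N\mathcal M(N)q^N=P(\tau)S(\tau)$. The hypothesis on $\phi$ gives $f(x)=e(x/2)R(e(x))(1-e(x))^{-r}$ with a polynomial $R$. Hence $f$ is meromorphic on $\C$, and
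\begin{equation}\label{E:f}
f(x+1)=-f(x),\qquad f(x)\ll\dist(x,\Z)^{-r}\quad(\im x\ge-1).
\end{equation}
We denote the principal part of $f$ at $0$ by $g(x)=\sum_{p=1}^rg_px^{-p}$.

Given a reduced fraction $h/k$, define $c_b(j)$ by the Laurent expansion
\[
(-1)^{j-1}e\Big(\frac{\ell hj^2}{2k}\Big)f\Big(\frac{jh}k+\frac{iy}{2\pi}\Big)=\sum_{b\ge-r}c_b(j)y^b .
\]
Since $h+k+hk$ is odd, $c_b(j+k)=-c_b(j)$. Thus $L_b(s):=\sum_{j\ge1}c_b(j)j^{-s}$ extends to an entire function. For integers $d\ge0$ we have $L_b(-d)=\frac12k^d\sum_{j=1}^kc_b(j)\mathsf E_d(j/k)$, where $\mathsf E_d$ is the Euler polynomial. For $b<0$ only the multiples of $k$ contribute, and $L_b(s)=c_b(k)k^{-s}\zeta^*(s)$. These two formulas cover all the values needed in the next statement.

\begin{proposition}\label{P:sigma}
The expansion \eqref{E:sigma} holds with
\[
\sigma_p\Big(\frac hk\Big)=\sum_{d=0}^{p+r}\frac{(-\ell/2)^d}{d!}L_{p-d}(-p-d).
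\]
\end{proposition}

\begin{proof}
The terms of $S$ with $j>t^{-2/3}$ are smaller in total than any power of $t$. In the others we insert the Laurent expansion with $y=jt$ and remainder $O(y^B)$. The remainders add up to $O(t^{(B-1)/2})$. Now restore the large $j$ and use the standard Mellin expansion $\sum_{j\ge1}c_b(j)j^be^{-j^2x}\sim\sum_{d\ge0}L_b(-b-2d)(-x)^d/d!$ (cf.\ \cite{LZ99}) with $x=\ell t/2$.
\end{proof}

\section{Asymptotic behavior of generating functions}\label{S:asymp}

Let $(h,k)=1$ and $hh'\equiv-1\pmod k$. We use the coordinates
\[
\tau=\frac hk+iz,\qquad w:=\frac1{k^2z},\qquad v:=\re w.
\]
The letter $\nu$ runs over the integers in $(-\frac k2,\frac k2]$, and $\nu^*:=\max(1,|\nu|)$. The letter $a$ runs over $\frac12+\Z$, and infinite sums over $a$ are limits of symmetric partial sums.

\subsection{A transformation formula}
The polynomial $Q_a(s):=as-\frac\ell2s^2$ takes integer values on $\Z$. Let $\mathcal P_a$ be the path that runs along the real axis from $0$ to $a/\ell$ and then vertically to $a/\ell-i\infty$. Along it $Q_a$ increases from $0$ to $\infty$, and
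\begin{equation}\label{E:Q}
Q_a(s)=\tfrac\ell2|s|\,|s-2a/\ell|\ge\tfrac12|as|\qquad(s\in\mathcal P_a).
\end{equation}
The corner $a/\ell$ has distance at least $\frac16$ from $\Z$. In integrals, the path is indented so as to pass below the nonzero integers. Define
\[
G_{k,\nu,a}(s):=\begin{cases}
k^{-r}f\big(\frac{\nu-s}k\big)&\text{if }\nu\ne0,\\[3pt]
k^{-r}(f-g)\big(-\frac sk\big)+k^{-r}g\big(\frac{s-2a/\ell}k\big)&\text{if }\nu=0.
\end{cases}
\]

\begin{proposition}\label{P:trans}
There is a polynomial $\Pi_k(w)$ in $1/k$ and $w$, of degree at most $r$ in $w$ and independent of $h$, such that for $v>0$
\[
k^{-r}S(\tau)=\Pi_k(w)-iw\sum_\nu(-1)^\nu\sum_ae\Big(\frac{h'Q_a(\nu)}k\Big)\int_{\mathcal P_a}e^{-2\pi wQ_a(s)}G_{k,\nu,a}(s)\,ds.
\]
\end{proposition}

\begin{proof}
Write $jh=\nu+kb$ and $j=kc-h'\nu$. The substitution $(j,b)\mapsto(\nu,c)$ is unimodular, and $j+b+jb$ is even exactly when $j$ and $b$ are both even. Hence $(-1)^{j+b+jb}=(-1)^{\nu+c+\nu c}$. As $\ell$ is odd,
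\[
(-1)^{j+b}e\Big(\frac{\ell hj^2}{2k}\Big)=(-1)^{j+b+jb}e\Big(\frac{\ell j\nu}{2k}\Big)=(-1)^{\nu+c}e\Big(-\frac{\ell h'\nu^2}{2k}\Big).
\]
With $\xi:=j/k=c-h'\nu/k$, it follows from \eqref{E:f} that
\begin{equation}\label{E:split}
S(\tau)=-\sum_\nu(-1)^\nu e\Big(-\frac{\ell h'\nu^2}{2k}\Big)\sum_{c:\,\xi>0}(-1)^ce^{-\pi\ell\xi^2/w}f\Big(\frac{\nu+i\xi/w}k\Big).
\end{equation}
If $\nu\ne0$, then $\xi$ never vanishes, and Poisson summation turns the inner sum into
\[
\sum_ae\Big(\frac{ah'\nu}k\Big)\int_0^\infty e^{-\pi\ell\xi^2/w+2\pi ia\xi}f\Big(\frac{\nu+i\xi/w}k\Big)d\xi .
\]
The last integral equals $iw\int_{\mathcal P_a}e^{-2\pi wQ_a(s)}f(\frac{\nu-s}k)\,ds$. For real $w$ this follows by setting $\xi=iws$ and moving the negative imaginary axis to $\mathcal P_a$, and for $v>0$ by analytic continuation. This gives the terms with $\nu\neq0$.

For $\nu=0$ the same argument applies to $f-g$, with an extra constant $\frac12(f-g)(0)$ from the endpoint $\xi=0$. To treat $g$, consider for $p\in\Z$
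\[
D_p(w):=\frac1w\sum_{c\ge1}(-1)^c\Big(\frac{ic}w\Big)^{-p}e^{-\pi\ell c^2/w}.
\]
Let $p\ge1$. Poisson summation gives $D_{-p}=i\sum_a\int_{\mathcal P_a}e^{-2\pi wQ_a(s)}(-s)^p\,ds$. Bol's identity, in the form $\partial_w^p(w^{p-1}e^{-\beta/w})=\beta^pw^{-p-1}e^{-\beta/w}$, gives $\partial_w^pD_p=(-\pi\ell)^pD_{-p}$. The series
\[
i\sum_a\int_{\mathcal P_a}e^{-2\pi wQ_a(s)}(s-2a/\ell)^{-p}\,ds
\]
converges locally uniformly, since its terms are $O(|a|^{-p-1})$ by \eqref{E:Q}. Because $-2\pi Q_a(s)=\pi\ell s(s-2a/\ell)$, its $p$-th derivative is also $(-\pi\ell)^pD_{-p}$. It therefore differs from $D_p$ by a polynomial of degree less than $p$. The contribution of $g$ to \eqref{E:split} is $-w\sum_pg_pk^pD_p(w)$, and the claim follows.
\end{proof}

\subsection{Bounds for the integrals}
Cut $\mathcal P_a$ into the part $\mathcal P_a^+$ where $Q_a\le\frac1{24}$ and the remaining part $\mathcal P_a^-$, and put
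\[
J_a^\pm(w;G):=\int_{\mathcal P_a^\pm}e^{2\pi w\left(\frac1{24}-Q_a(s)\right)}G(s)\,ds.
\]
Here $G$ is holomorphic on the $\frac1{12}$-neighborhood $\mathcal N_a$ of $\mathcal P_a$, except possibly at nonzero integers. We measure it by
\[
\|G\|:=\sup_{s\in\mathcal N_a}\frac{|G(s)|\,\Delta(s)^r}{(1+|s|)^2},\qquad\Delta(s):=\min\big(1,\dist(s,\Z\setminus\{0\})\big).
\]
Let $B^+(w):=1+e^v$ and $B^-(w):=1+|w|^{r-1}e^{-v}\log(2+|w|)$. Bounds for $J^+_a$ are asserted for all $w\in\C$, and bounds for $J^-_a$ for $v\ge\frac12$.

\begin{lemma}\label{L:J}
We have $|J_a^\pm|+|\partial_wJ_a^\pm|\ll\|G\|\,|a|^{-1}B^\pm(w)$, and $w\,\partial_wJ_a^+\ll\|G\|\,|a|^{-1}$ for real $w<0$. If $G(s)\ll(|s|+|a|^{-1})\Delta(s)^{-r}$ on $\mathcal N_a$, then $J_a^\pm\ll a^{-2}B^\pm(w)$.
\end{lemma}

\begin{proof}
By symmetry let $a>0$. By \eqref{E:Q} we have $\mathcal P_a^+\subset[0,\frac1{12a}]$, and the claims for $J_a^+$ follow by estimating the integrand trivially.

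On the part of $\mathcal P_a^-$ where $\Delta\ge\frac1{12}$, the integrand is $O(\|G\|(1+|s|)^2e^{-\pi a|s|/2})$. This part contributes $O(\|G\|/a)$. Now let $s_0$ be an integer in $[1,a/\ell]$. Then $Q_0:=Q_a(s_0)$ is a positive integer, so $Q_0\ge\max(1,as_0/2)$. Indent the path at $s_0$ by a semicircle of radius $1/(48a|w|)\le\frac1{12}$, on which $w(Q_a(s)-Q_0)\ll1$. For real $s$ with $|s-s_0|\le\frac1{12}$, concavity and monotonicity give $Q_a(s)-\frac1{24}\ge\frac{11}{12}Q_0-\frac1{24}\ge\frac78Q_0$. The exponential is therefore $O(e^{-5vQ_0})=O(e^{-v-as_0})$ near $s_0$, and this piece of the path contributes
\[
\ll\|G\|\,s_0^2\,|aw|^{r-1}\log(2+|aw|)\,e^{-v-as_0}.
\]
The sum over $s_0$ is $O(\|G\|a^{-2}B^-(w))$.

Differentiation in $w$ inserts a factor $O(1+a|s|+|s|^2)$, which changes neither estimate. Under the last hypothesis $\|G\|\ll1$, and the part with $\Delta\ge\frac1{12}$ contributes $\ll\int_0^\infty(y+a^{-1})e^{-\pi ay/2}dy\ll a^{-2}$.
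\end{proof}

We compare $G_{k,\nu,a}$ with a constant and with a function that does not involve $k$. Put
\begin{align*}
\beta_{k,\nu}&:=k^{-r}f(\nu/k),&G^0_{\nu,a}(s)&:=g_r(\nu-s)^{-r}&&(\nu\ne0),\\
\beta_{k,0}&:=k^{-r}(f-g)(0),&G^0_{0,a}(s)&:=g_r(s-2a/\ell)^{-r}.
\end{align*}

\begin{lemma}\label{L:G}
The following bounds hold uniformly in $h,k,\nu,a$, and $L\ge1$.
\begin{enumerate}
\item $\|G_{k,\nu,a}\|+\|G^0_{\nu,a}\|\ll1/\nu^*$.
\item $\|G_{k,\nu,a}-\beta_{k,\nu}\|\ll\nu^{-2}$ if $\nu\ne0$.
\item $\|G_{k,\nu,a}-G^0_{\nu,a}\|\ll1/k$.
\item $\sum_{|a|>L}e(h'Q_a(\nu)/k)\,J_a^\pm(w;G_{k,\nu,a})\ll kL^{-1}B^\pm(w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\mathcal N_a$ we have $|s-2a/\ell|\gg|a|$, so by \eqref{E:f} all the functions involved are $O(\Delta(s)^{-r})$. The factor $(1+|s|)^{-2}$ then takes care of $|s|\ge|\nu|/2$ in (1) and (2), and of $|s|\ge k/4$ in (3). For the remaining $s$, the point $x=(\nu-s)/k$ satisfies $|x|\le\frac34$. There we use $f\ll|x|^{-r}$, $f'\ll|x|^{-r-1}$, $f-g_rx^{-r}\ll|x|^{1-r}$, and $f-g\ll1$.

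Since $Q_a'(s)/a=1-\ell s/a$, Taylor's theorem at $s=0$ shows that $G_{k,\nu,a}-\beta_{k,\nu}Q_a'/a$ satisfies the last hypothesis of Lemma \ref{L:J}. The integrals $J_a^\pm(w;Q_a')$ are independent of $a$ and are $O(B^\pm(w))$. Finally, $\sum_{|a|>L}e(ah'\nu/k)/a$ vanishes if $\nu=0$, and is $O(k/L)$ otherwise by partial summation. This proves (4).
\end{proof}

\subsection{The principal part}
Proposition \ref{P:trans} now reads $e^{\pi w/12}S(\tau)=k^r(S^+(w)+S^-(w))$, where
\begin{align*}
S^+(w)&:=\Pi_k(w)e^{\frac{\pi w}{12}}-iw\sum_{\nu,a}(-1)^\nu e\Big(\frac{h'Q_a(\nu)}k\Big)J_a^+(w;G_{k,\nu,a}),\\
S^-(w)&:=-iw\sum_{\nu,a}(-1)^\nu e\Big(\frac{h'Q_a(\nu)}k\Big)J_a^-(w;G_{k,\nu,a}).
\end{align*}
Let $\mathcal H$ be a Hankel contour, which comes from $-\infty$, circles $0$ counterclockwise, and returns to $-\infty$.

\begin{proposition}\label{P:T}
The series \eqref{E:T} converges absolutely, and
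\[
T_k(N)=k^{r-\frac52}\sumh\omega_{h,k}\,e\Big(-\frac{Nh}k\Big)\mathcal T_{h,k}\Big(\frac n{k^2}\Big),\qquad
\mathcal T_{h,k}(\xi):=\frac1i\int_{\mathcal H}w^{-\frac52}e^{\frac{2\pi\xi}w}S^+(w)\,dw.
\]
\end{proposition}

\begin{proof}
In the disc $|u|<\frac1{24}$, the function $s_a(u):=\frac a\ell\big(1-\sqrt{1-2\ell u/a^2}\big)$ is a holomorphic inverse of $Q_a$. It satisfies $|s_a(u)|\le\frac1{12|a|}$ and $s_a'(u)=a^{-1}(1-2\ell u/a^2)^{-1/2}$. Hence
\begin{equation}\label{E:Phiterm}
G_{k,\nu,a}(s_a(u))s_a'(u)=\frac{\beta_{k,\nu}}a+O\Big(\frac{|1-24u|^{-1/2}}{a^2\nu^*}\Big),\qquad\beta_{k,\nu}\ll\frac1{\nu^*}.
\end{equation}
The sums $\sum_ae(a\theta)/a$ are bounded uniformly in $\theta\in\R$. Therefore
\begin{equation}\label{E:Phi}
\Phi_{h,k}(u):=\sum_{\nu,a}(-1)^\nu e\Big(\frac{h'Q_a(\nu)}k\Big)G_{k,\nu,a}(s_a(u))s_a'(u)\ll\frac{\log2k}{|1-24u|^{1/2}}
\end{equation}
is holomorphic in the disc, and
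\begin{equation}\label{E:S+}
S^+(w)=\Pi_k(w)e^{\frac{\pi w}{12}}-iw\int_0^{1/24}e^{2\pi w\left(\frac1{24}-u\right)}\Phi_{h,k}(u)\,du.
\end{equation}
Write $\Phi_{h,k}(u)=\sum_{p\ge0}\Phi_pu^p$. For real $w\to\infty$, Lemmas \ref{L:J} and \ref{L:G} give $S^-(w)\ll_kw$. Watson's lemma thus yields the identity of formal series
\begin{equation}\label{E:formal}
k^{-r}\sum_{p\ge-r}\sigma_p\Big(\frac hk\Big)\Big(\frac{2\pi}{k^2w}\Big)^p=\Pi_k(w)-iw\sum_{p\ge0}\frac{p!\,\Phi_p}{(2\pi w)^{p+1}}.
\end{equation}

By \eqref{E:Phi}, $\Phi_{h,k}$ lies in the Hardy space $H^1$ of the disc, so Hardy's inequality gives $\sum_p|\Phi_p|24^{-p}/(p+1)<\infty$. We may therefore insert the Taylor series in \eqref{E:S+} and compute $\mathcal T_{h,k}$ termwise, with absolute convergence. The integral $\int_0^{1/24}e^{2\pi w(1/24-u)}u^pdu$ differs from $p!\,e^{\pi w/12}(2\pi w)^{-p-1}$ by a polynomial in $1/w$ without constant term. This polynomial contributes nothing, as one sees by expanding the loop $\mathcal H$ to infinity. So in $\mathcal T_{h,k}$ we may replace $S^+$, term by term, with $e^{\pi w/12}$ times \eqref{E:formal}. Schl\"afli's integral
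\begin{equation}\label{E:Bessel}
\frac1{2\pi i}\int_{\mathcal H}w^{-\kappa-1}e^{\alpha w+\beta/w}dw=(\alpha/\beta)^{\frac\kappa2}I_\kappa\big(2\sqrt{\alpha\beta}\big)\qquad(\alpha,\beta>0)
\end{equation}
then gives \eqref{E:T}.
\end{proof}

\section{The Circle Method}\label{S:circle}

Let $N\le K^2$. We may assume that $K$ is large. We first express $E_K(N)$ through the Kloosterman sums
\[
A_k(N,m):=\sumh\omega_{h,k}\,e\Big(\frac{mh'-Nh}k\Big).
\]
Their coefficients must depend smoothly on $k$, so we use a partition of unity in place of the Farey dissection.

\subsection{Main terms}
Fix a smooth $\psi:\R\to[0,1]$ that vanishes on $(-\infty,\frac12]$ and equals $1$ on $[\frac34,\infty)$. Put $\varrho(\tau):=\psi(\im\tau)/\sum_\gamma\psi(\im\gamma\tau)$, where $\gamma$ runs over $\mathrm{PSL}_2(\Z)$ modulo translations on the left. The denominator is a locally finite sum and is at least $1$. Thus $\varrho$ is smooth and $1$-periodic, and $\sum_\gamma\varrho(\gamma\tau)=1$. Moreover $\varrho=0$ for $\im\tau\le\frac12$, and $\varrho=1$ for $\im\tau\ge2$. Expand
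\[
(\varrho P)(\theta+iw)=\sum_{\mu\in\Z}\lambda_\mu(w)e(\mu\theta)\qquad(\theta\in\R),
\]
with $\lambda_\mu(w):=0$ whenever $v\le\frac12$. Set $\lambda_0^*:=\lambda_0-1$, and $\lambda_\mu^*:=\lambda_\mu$ for $\mu\ne0$. For $v\ge2$ we have $\lambda_\mu(w)=p(\mu)e^{-2\pi\mu w}$, and for $\frac12\le v\le2$ we may integrate by parts in $\theta$. Hence
\begin{equation}\label{E:lambda}
|\lambda_\mu^*(w)|+|\nabla\lambda_\mu(w)|\ll(1+|\mu|)^{-2}\min(1,e^{-2v})\qquad(w\in\C).
\end{equation}

For $1\le X\le K$, let $\mathcal C_X$ be the boundary of the region
\[
|z|\le\frac2{XK},\qquad\re z\le\frac2{K^2},
\]
slit along the negative axis, and traversed clockwise from $0$ to $0$. For $X\le k\le K$ its image under $w=1/(k^2z)$ is a Hankel contour. On the vertical segment $|w|=(K/k)\sqrt{v/2}$. On the rest of $\mathcal C_X$ we have $v\le\frac12$. On all of $\mathcal C_X$,
\begin{equation}\label{E:contour}
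e^{2\pi nz}\ll1,\qquad|w|\ge\frac X{2k},\qquad1+|w|\ll\frac Kk(1+|v|).
\end{equation}
For real $k\in[1,K]$ define
\begin{align*}
\Lambda_\mu(k)&:=ik^{r-\frac12}\int_{\mathcal C_k}e^{2\pi nz}w^{-\frac12}\lambda_\mu^*(w)\Pi_k(w)e^{\frac{\pi w}{12}}\,dz,\\
\Lambda_{\mu,a}(k;G)&:=k^{r-\frac12}\int_{\mathcal C_k}e^{2\pi nz}w^{\frac12}\big(\lambda_\mu^*(w)J_a^+(w;G)+\lambda_\mu(w)J_a^-(w;G)\big)\,dz.
\end{align*}

\begin{lemma}\label{L:Lambda}
Let $\Lambda(k)$ be $\Lambda_\mu(k)$ or $\Lambda_{\mu,a}(k;G)$, and accordingly let $\varpi$ be $(1+|\mu|)^{-2}$ or $(1+|\mu|)^{-2}\|G\|/|a|$. Then
\begin{equation}\label{E:Lambda}
\Lambda(k)\ll\varpi\,k^{-1}K^{r-\frac32}\log K,
\end{equation}
and the same bound holds for the integral of the absolute value, with $e^{2\pi nz}$ omitted. If $G$ is fixed, $1\le Z\le K$, and $K/Z\le k\le K$, then
\begin{equation}\label{E:Lambda'}
|\Lambda(k)|+K|\Lambda'(k)|\ll\varpi\,Z^6K^{r-\frac52}\log K.
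\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L:J}, \eqref{E:lambda}, and \eqref{E:contour}, both integrands are $\ll\varpi|w|^{1/2}(K/k)^{r-1}\log K$. Since $|w|^{1/2}=k^{-1}|z|^{-1/2}$ and $\int_{\mathcal C_X}|z|^{-1/2}|dz|\ll(XK)^{-1/2}$, we obtain \eqref{E:Lambda}.

The integrands are holomorphic where $v<\frac12$. So for $k\ge K/Z$ we may replace $\mathcal C_k$ with the fixed contour $\mathcal C_{K/Z}$. In the preceding estimate this costs a factor $Z^{1/2}$ for the length, and a factor $Z$ for the weaker lower bound on $|w|$. Now differentiate under the integral, using $k\,\partial w/\partial k=-2w$. Off the slit $|w|\ll Z^2$, so $k\partial_k$ costs $O(Z^2)$. On the slit $\lambda_\mu=0$, and $k\partial_k$ costs $O(1)$ by the bound for $w\,\partial_wJ_a^+$ and the decay of $e^{\pi w/12}$. As $K/k^2\le Z^2/K$, this proves \eqref{E:Lambda'}.
\end{proof}

\begin{proposition}\label{P:E}
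Up to an error $O(K^{r-2})$, the quantity $E_K(N)$ equals
\begin{equation}\label{E:E}
\sum_{k\le K}\sum_{\mu\in\Z}\bigg(A_k(N,\mu)\Lambda_\mu(k)+\sum_\nu(-1)^\nu\sum_{|a|\le K^4}A_k\big(N,\mu+Q_a(\nu)\big)\Lambda_{\mu,a}(k;G_{k,\nu,a})\bigg).
\end{equation}
\end{proposition}

\begin{proof}
The number $\mathcal M(N)$ is the integral of $P(\tau)S(\tau)e(-N\tau)$ over a period of the line $\im\tau=2/K^2$. Insert $\sum_\gamma\varrho(\gamma\tau)=1$ and unfold. The identity contributes nothing. Each fraction $h/k$ modulo $1$ contributes an integral over the line $\re z=2/K^2$, with weight $\varrho(h'/k+iw)$. This weight vanishes unless $|z|<2/(kK)$, that is, unless $k\le K$ and $z$ lies on the vertical segment of $\mathcal C_k$. The transformation law \cite[Chapter 5]{And76}
\[
P(\tau)=\omega_{h,k}(kw)^{-\frac12}e^{\frac{\pi(w-z)}{12}}P\Big(\frac{h'}k+iw\Big)
\]
now gives
\[
\mathcal M(N)=\sum_{k\le K}\sumh\sum_\mu\omega_{h,k}\,e\Big(\frac{\mu h'-Nh}k\Big)\,ik^{r-\frac12}\int_{\mathcal C_k}e^{2\pi nz}w^{-\frac12}\lambda_\mu(w)\big(S^+(w)+S^-(w)\big)dz.
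\]
By Proposition \ref{P:T}, $\sum_{k\le K}T_k(N)$ is the same expression restricted to $\mu=0$, with $S^+$ in place of $\lambda_0(S^++S^-)$. Subtracting gives \eqref{E:E} with $a$ unrestricted. By Lemma \ref{L:G}(4) and the proof of \eqref{E:Lambda}, the terms with $|a|>K^4$ contribute $O(K^{r-11/2}\log K)$ for each of the at most $K^3$ triples $(k,h,\nu)$.
\end{proof}

\subsection{Error terms}
We need two propositions on Kloosterman sums, both proven in the Appendix. In them $1\le N\le K^2$.

\begin{proposition}\label{P:Weil}
\begin{enumerate}
\item If $x\le2K^2$ and $\mathcal I\subset[1,x]$ is an interval of length $H$, then
\[
\sum_{k\in\mathcal I}\max_m|A_k(N,m)|\ll K^\ep x^{\frac12}\big(H+x^{\frac12}\big).
\]
\item With the maximum taken over all $\mu$, $a$, and intervals $\mathcal I$ of length at most $k$,
\[
\sum_{k\le K}\max\Big|\sum_{\nu\in\mathcal I}(-1)^\nu A_k\big(N,\mu+Q_a(\nu)\big)\Big|\ll K^{2+\ep}.
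\]
\end{enumerate}
\end{proposition}

\begin{proposition}\label{P:LS}
Let $Y,M\ge1$, and let $V$ be smooth and supported in $[K/Y,K]$, with $V^{(j)}\ll_j(Y/K)^j$ for all $j\ge0$. Then
\[
\sum_{|m|\le M}\Big|\sum_kV(k)A_k(N,m)\Big|^2\ll Y^{O(1)}K^{2+\ep}M\Big(1+\frac{K^2}M\Big)^{\frac12-\frac1{500}}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:weighted}]
The convergence of \eqref{E:T} was shown in Proposition \ref{P:T}, so it remains to bound \eqref{E:E}. Proposition \ref{P:Weil}(1) implies
\begin{equation}\label{E:Weil}
\sum_{k\le x}k^{-1}\max_m|A_k(N,m)|\ll K^\ep x^{\frac12}\qquad(x\le2K^2).
\end{equation}
With \eqref{E:Lambda} and Lemma \ref{L:G}(1), this already gives $E_K(N)\ll K^{r-1+\ep}$. To save a power of $K$, let $2\le Z\le K^{1/20}$. By the same estimates, the terms with $k<K/Z$ or $|\mu|>Z$ contribute $O(K^{r-1+\ep}Z^{-1/2})$. We discard them.

Consider next the terms with $|\nu|>K^{2/3}$. By Lemma \ref{L:G}(2), \eqref{E:Lambda}, and \eqref{E:Weil}, replacing $G_{k,\nu,a}$ with the constant $\beta_{k,\nu}$ costs $O(K^{r-5/3+\ep})$. The coefficient is then $\beta_{k,\nu}\Lambda_{\mu,a}(k;1)$. On each of the two ranges of $\nu$, the maximum and the total variation of $\beta_{k,\nu}$ are $O(K^{-2/3})$. Partial summation in $\nu$ and Proposition \ref{P:Weil}(2) bound these terms by
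\[
ZK^{r-\frac52}\cdot K^{-\frac23}\cdot K^{2+\ep}=ZK^{r-\frac76+\ep}.
\]

Every $\nu$ with $|\nu|\le K^{2/3}$ occurs for all $k\ge K/Z$. For these $\nu$ we replace $G_{k,\nu,a}$ with $G^0_{\nu,a}$, at a cost of $O(ZK^{r-4/3+\ep})$ by Lemma \ref{L:G}(3). Each remaining coefficient $\Lambda(k)$ now satisfies \eqref{E:Lambda'}, and the corresponding numbers $\varpi$ add up to $O(\log^2K)$.

Put $H:=K/Z^7$. Take a smooth partition of unity $V_j(k)=\psi_1(k/H-j)$, $j\in\Z$, where $\psi_1\ge0$ is fixed and supported in $[-1,1]$. Let $\mathcal J$ be the set of $j$ with $[(j-1)H,(j+1)H]\subset[K/Z,K]$. On $[K/Z,K]$ we replace $\Lambda(k)$ with $\sum_{j\in\mathcal J}V_j(k)\Lambda(jH)$. The difference is $O(\varpi Z^6K^{r-5/2+\ep})$ within $2H$ of the endpoints, and is $O(\varpi Z^{-1}K^{r-5/2+\ep})$ elsewhere. By Proposition \ref{P:Weil}(1) the total cost is $O(K^{r-1+\ep}/Z)$. With $\mathcal B_j(m):=\sum_kV_j(k)A_k(N,m)$, what is left of \eqref{E:E} is
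\begin{equation}\label{E:left}
\ll Z^{O(1)}K^{r-\frac52+\ep}\max_{j\in\mathcal J,\ |\mu|\le Z}\ \sum_{|\nu|\le K^{2/3}}\ \sum_{|a|\le K^4}\frac{|\mathcal B_j(\mu+Q_a(\nu))|}{|a|\,\nu^*}.
\end{equation}
Here the terms with $\Lambda_\mu$ are covered by $\nu=0$.

We apply Proposition \ref{P:LS} with $Y=Z^7$. Taking $M=Z$ shows that the pairs with $Q_a(\nu)=0$ contribute $O(Z^{O(1)}K^{3/2-1/500+\ep})$ to the double sum. Split the other pairs into dyadic ranges $|a|\asymp A$ and $|\nu|\asymp B$. Each nonzero value of $Q_a(\nu)$ occurs $O(K^\ep)$ times, because $\nu$ divides $2Q_a(\nu)$. Cauchy's inequality and Proposition \ref{P:LS} with $M\asymp ZB(A+B)$ bound such a range by
\[
Z^{O(1)}K^{1+\ep}\Big(\frac{A+B}A\Big)^{\frac12}\Big(\frac KB\Big)^{\frac12-\frac1{500}}\ll Z^{O(1)}K^{\frac32+\ep}\Big(\frac BK\Big)^{\frac1{500}}\ll Z^{O(1)}K^{\frac32-\frac1{1500}+\ep}.
\]
Collecting all the estimates, we find an absolute constant $c\ge1$ with
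\[
E_K(N)\ll K^{r-1+\ep}\Big(Z^{-\frac12}+Z^cK^{-\frac1{1500}}\Big).
\]
The choice $Z=K^{1/(1500(c+1))}$ proves the theorem with $\delta=1/(4000(c+1))$.
\end{proof}

\section{The error in mean square}\label{S:mean}

In this section we prove Theorem \ref{T:mean}, so $\phi(m)=m^r$.

\subsection{The upper bound}
Open the Kloosterman sums in \eqref{E:E}. By Lemmas \ref{L:G}(1) and \ref{L:Lambda},
\[
E_K(N)=\sum_{k\le K}\sumh e\Big(-\frac{Nh}k\Big)\int_{\mathcal C_k}e^{2\pi nz}\Psi_{h,k}(z)\,dz+O(K^{r-2}),
\]
where $\Psi_{h,k}$ is independent of $N$ and $\int_{\mathcal C_k}|\Psi_{h,k}||dz|\ll k^{-1}K^{r-3/2}\log^3K$.

Consider the terms with $X\le k<2X$, and let $N$ run over a subinterval of $[1,K^2]$ that starts at $N_0$ and has length at most $XK$. Then $|(N-N_0)z|\le2$ on $\mathcal C_k$, so the Taylor series of $e^{2\pi(N-N_0)z}$ separates $N$ from $z$ at bounded cost. The fractions $h/k$ are $(2X)^{-2}$-spaced. By the large sieve inequality \cite[Chapter 7]{IK04}, the sum of squares over the subinterval is
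\[
\ll(XK+X^2)\cdot X^2\cdot X^{-2}K^{2r-3}\log^6K.
\]
There are $O(K/X)$ subintervals, so each dyadic range of $k$ contributes $O(K^{r-3/2}\log^3K)$ to $\mathcal V(K)$. Summing over these ranges gives the upper bound.

\subsection{The lower bound}
We first show that the functions in Proposition \ref{P:T} cannot all be small.

\begin{lemma}\label{L:avg}
For primes $k\ge5$, let $\mathcal T_k$ be the average of $\mathcal T_{h,k}$ over $h$. The entire functions $\mathcal T_k$ are locally bounded uniformly in $k$, and $\int_{1/4}^{1/2}|\mathcal T_k(\xi)|^2d\xi\gg1$.
\end{lemma}

\begin{proof}
We claim that the average of $\Phi_{h,k}(u)$ is $O(|1-24u|^{-1/2})$. By \eqref{E:Phiterm}, this bound holds for the terms of \eqref{E:Phi} with $\nu=0$, and also, by partial summation, for those with $|a|>k^2$. Each other term is $O(|a\nu|^{-1}|1-24u|^{-1/2})$. The average of $e(h'Q_a(\nu)/k)$ is $-1/(k-1)$ unless $2a\equiv\ell\nu\pmod k$. It therefore suffices to bound $\sum|a\nu|^{-1}$ over the solutions of this congruence. For fixed $\nu$ with $0<|\nu|\le k/6$ we have $\sum|a|^{-1}\ll|\nu|^{-1}+k^{-1}\log k$. The pairs with $|\nu|>k/6$ contribute $O(k^{-1}\log k)$, since $a$ determines $\nu$. This proves the claim, and local boundedness follows from \eqref{E:S+}.

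By Proposition \ref{P:sigma} and \eqref{E:formal}, the leading term of $\Pi_k(w)$ is $r!\,\zeta^*(r)(w/2\pi)^r$. So by \eqref{E:Bessel}, the first term of \eqref{E:S+} contributes $\asymp\xi^{r/2-1}e^{\pi\sqrt{2\xi/3}}$ to $\mathcal T_k(\xi)$ as $\xi\to+\infty$, uniformly in $k$. The second contributes
\[
\ll\xi^{-\frac12}\int_0^{1/24}\sinh\Big(4\pi\sqrt{\xi\left(\tfrac1{24}-u\right)}\Big)\frac{du}{\sqrt{1-24u}}\ll\xi^{-1}e^{\pi\sqrt{2\xi/3}}.
\]
Hence there is a fixed $\xi_0$ with $|\mathcal T_k(\xi_0)|\ge1$ for all $k$. By Montel's theorem and the identity theorem, the integrals in the statement are bounded away from $0$.
\end{proof}

Let $H:=K(\log K)^{-4}$ and
\[
D(N):=E_K(N)-E_{K+H}(N)=\sum_{K<k\le K+H}T_k(N).
\]
Fix a smooth $\psi_2:\R\to[0,1]$ that is supported in $(0,1)$ and equals $1$ on $[\frac15,\frac35]$. Use Proposition \ref{P:T} to expand $\sum_N\psi_2(N/K^2)|D(N)|^2$ as a sum over pairs of fractions $h_1/k_1$ and $h_2/k_2$.

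The diagonal terms are nonnegative, and $(K,K+H]$ contains $\gg H/\log K$ primes by the Prime Number Theorem with its classical error term. By Cauchy's inequality and Lemma \ref{L:avg}, the diagonal is $\gg K^{2r-2}H/\log K$.

By \eqref{E:Phi}, $\mathcal T_{h,k}$ and its first two derivatives are $O(\log K)$ on $[0,1]$. After two summations by parts, a pair of fractions at distance $\theta>0$ modulo $1$ contributes $O(K^{2r-3}(K^2\theta)^{-2}\log^2K)$. If $(k_1,k_2)=d$, then $\theta$ is a multiple of $d/(k_1k_2)$, and each multiple occurs at most $2d$ times. The off-diagonal terms therefore total $O(H^2K^{2r-3}\log^2K)$, which is of smaller order than the diagonal.

It follows that $\sum_{N\le K^2}|D(N)|^2\gg K^{2r-1}(\log K)^{-5}$. Thus $\mathcal V(K)+\mathcal V(K+H)\gg K^{r-3/2}(\log K)^{-5/2}$, which completes the proof of Theorem \ref{T:mean}. \qed

\appendix
\section{Sums of Kloosterman sums}

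\subsection{Proof of Proposition \ref{P:Weil}}
We use the classical bound of Weil, Estermann, and Sali\'e (see \cite[Chapters 11 and 12]{IK04}): for odd $c$, and $\chi_c$ either trivial or the Jacobi symbol modulo $c$,
\begin{equation}\label{E:Salie}
\sideset{}{^*}\sum_{h\bmod c}\chi_c(h)\,e\Big(\frac{\alpha h+\beta\bar h}c\Big)\ll c^{\frac12+\ep}(\alpha,c)^{\frac12}.
\end{equation}

Write $k=k_0k_1$, where $k_1$ is the largest divisor of $k$ prime to $6$, and let $24k_0\kappa\equiv1\pmod{k_1}$. By the explicit formula in \cite[Section 5.2]{And76}, $\omega_{h,k}$ is the product of three factors. These are $e\big((1-k^2)(2h-h'+h^2h')/(24k)\big)$, a root of unity that depends only on $k$ and $h\bmod8$, and the symbol $(\frac{-h}k)$ for odd $k$ or $(\frac{-k}h)$ for even $k$. Choose positive representatives $h,h'$ whose classes modulo $24k_0$ depend only on $h\bmod k_0$. Quadratic reciprocity and the Chinese Remainder Theorem then give
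\begin{equation}\label{E:factor}
A_k(N,m)=A^0_k(N,m)\sideset{}{^*}\sum_{h\bmod k_1}\Big(\frac h{k_1}\Big)e\Big(\frac{\kappa\big((1-24N)h+(1-24m)\bar h\big)}{k_1}\Big),
\end{equation}
where $A^0_k(N,m)$ has period $k_0$ in $m$ and $|A^0_k(N,m)|\le k_0$.

By \eqref{E:Salie} we obtain $A_k(N,m)\ll k^{1/2+\ep}d^{1/2}$, where $d:=k_0(24N-1,k)$ divides $k$. For $k\le x$ the number $d$ takes $O(K^\ep)$ values, and each is taken at most $H/d+1$ times on $\mathcal I$. This proves (1).

For (2), completion of the sum bounds the sum over $\mathcal I$ by $O\big(\sum_{|b|\le k}|\Sigma(b)|/(1+|b|)\big)$, where
\[
\Sigma(b):=\sum_{\nu\bmod2k}(-1)^\nu e\Big(\frac{b\nu}{2k}\Big)A_k\big(N,\mu+Q_a(\nu)\big).
\]
By \eqref{E:factor}, $\Sigma(b)$ is a factor of modulus at most $2k_0^2$ times
\[
\sideset{}{^*}\sum_{h\bmod k_1}\Big(\frac h{k_1}\Big)\sum_{\nu\bmod k_1}e\Big(\frac{\kappa\big((1-24N)h+(1-24\mu-24a\nu+12\ell\nu^2)\bar h+12b\nu\big)}{k_1}\Big).
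\]
Evaluate the Gauss sum in $\nu$. It has modulus $k_1^{1/2}$, and its Jacobi symbol cancels $(\frac h{k_1})$. What remains is a Kloosterman sum in which the coefficient of $h$ is $-\kappa d_b$, where $d_b:=24N-1+3b^2/\ell$ is a positive integer. Thus $\Sigma(b)\ll k_0^2k_1^{1+\ep}(d_b,k_1)^{1/2}$. For fixed $b$ and $k_0$, the sum of this over $k_1\le K/k_0$ is $O(K^{2+\ep})$. There are $O(\log^2K)$ values of $k_0$, and (2) follows. \qed

\subsection{Proof of Proposition \ref{P:LS}}
The one input from spectral theory is the following result.

\begin{theorem}[Sun \cite{Sun}]\label{T:Sun}
For all $N\in\N$ and $x\ge1$,
\[
\sum_{k\le x}\frac{A_k(N,N)}k\ll_\ep\Big(N^{\frac{143}{294}}+x^{\frac16}\Big)(Nx)^\ep.
\]
\end{theorem}

\begin{remark*}
This is Theorem 1.3 of \cite{Sun} for the weight $-\frac12$ multiplier $\overline{\nu_\eta}$ on $\mathrm{SL}_2(\Z)$. In the notation of that paper, $A_k(N,m)=e(\frac18)S(m,N,k,\overline{\nu_\eta})$, and $u_N=1$ because $24N-1$ is prime to $6$. There are no main terms. The eigenvalue $\frac3{16}$ does not contribute in weight $-\frac12$, by the remark following Sun's theorem. By a result of Bruggeman, there is no other eigenvalue below $\frac14$ (see \cite{AA16}).
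\end{remark*}

We realize the sums in Proposition \ref{P:LS} as Fourier coefficients of a Poincar\'e series and bound them by its norm. This device is modeled on the work of Duke, Friedlander, and Iwaniec \cite{DFI95}; here we use it on the group rather than on the upper half-plane.

Let $\mathcal G$ be the metaplectic double cover of $\mathrm{SL}_2(\R)$, let $\Gamma$ be the preimage of $\mathrm{SL}_2(\Z)$, and let $\chi$ be the character of $\Gamma$ by which Dedekind's $\eta$ transforms. For $x\in\R$ and $C>0$ put
\[
\bn(x):=\left(\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right),1\right),\qquad
\bw(C):=\left(\left(\begin{smallmatrix}0&-1/C\\C&0\end{smallmatrix}\right),\sqrt{C\tau}\right),\qquad\Gamma_\infty:=\bn(\Z).
\]
The elements $g=\bn(\alpha)\bw(C)\bn(\beta)$ form an open set $\Omega$, on which Haar measure is $C\,d\alpha\,dC\,d\beta$. The translates of $\Omega$ by the four central elements partition the set where the lower left entry is nonzero. We have $\chi(\bn(1))=e(\frac1{24})$. The elements of $\Gamma\cap\Omega$ are the $\gamma=\bn(h'/k)\bw(k)\bn(-h/k)$, and Dedekind's formula $\chi(\gamma)=\omega_{h,k}\,e(\frac{h'-h}{24k}-\frac18)$ gives
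\begin{equation}\label{E:Achi}
\sumh\chi(\gamma)\,e\Big(\frac{(m-\frac1{24})h'-nh}k\Big)=e\big(-\tfrac18\big)A_k(N,m).
\end{equation}

Call a smooth function $W(x,y)$ {\it admissible} if it is supported in $[1/Y,1]\times[-1,1]$ and each partial derivative is $O(Y^{O(1)})$, with constants depending only on its order. Define $u_W(g):=W(C/K,M\alpha)e(n\beta)$ on $\Omega$, and $u_W:=0$ elsewhere. Set
\[
U_W(g):=\sum_{\gamma\in\Gamma/\Gamma_\infty}\chi(\gamma)u_W(g\gamma).
\]
The sum is well defined and locally finite, and $|U_W|$ is a function on $\mathcal G/\Gamma$.

\begin{lemma}\label{L:norm}
If $W$ is admissible, then
\[
\int_{\mathcal G/\Gamma}|U_W|^2\ll Y^{O(1)}\frac{K^{2+\ep}}M\Big(1+\frac{K^2}M\Big)^{\frac12-\frac1{500}}.
\]
\end{lemma}

\begin{proof}
Unfolding gives $\int_{\mathcal G/\Gamma_\infty}\overline{u_W}\,U_W$. Among the cosets with lower left entry $0$ only the identity contributes, and it gives $O(Y^{O(1)}K^2/M)$. Group the others into double cosets, unfold again, and use \eqref{E:Achi}. They contribute
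\[
e\big(-\tfrac18\big)\sum_{\zeta}\chi(\zeta)\sum_{k\ge1}A_k(N,N)\int_{\mathcal G}\overline{u_W(g)}\,u_W\big(g\,\bw(k)\zeta\big)\,dg,
\]
where $\zeta$ runs over the center. For $\pm\beta>0$ we have
\[
\bw(C)\bn(\beta)\bw(k)\zeta_\pm=\bn\Big(-\frac1{C^2\beta}\Big)\bw\big(kC|\beta|\big)\bn\Big(-\frac1{k^2\beta}\Big),
\]
with a central element $\zeta_\pm$ that, by continuity, depends only on the sign. Substitute $C=Kx_1$, $kC|\beta|=Kx_2$, and $M\alpha=y$. The contribution becomes
\[
e\big(-\tfrac18\big)\frac{K^2}M\sum_\pm\chi(\zeta_\pm)\sum_{k\ge1}\frac{A_k(N,N)}kF_\pm(k),
\]
where
\[
F_\pm(k):=\iiint\overline{W(x_1,y)}\,W\Big(x_2,y\mp\frac{kM}{K^2x_1x_2}\Big)e\Big(\mp\frac nk\Big(\frac{x_1}{x_2}+\frac{x_2}{x_1}\Big)\Big)dx_1\,dx_2\,dy.
\]
This vanishes for $k>X:=2K^2/M$, so we may assume that $X\ge1$. The second derivative test in $x_1$ and differentiation under the integral give
\[
F_\pm(k)\ll Y^{O(1)}\min\big(1,\sqrt{k/N}\big),\qquad kF_\pm'(k)\ll Y^{O(1)}(1+N/k).
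\]

We now bound the sum over $k$, suppressing factors $Y^{O(1)}K^\ep$. Let $\vartheta:=\frac1{250}$. By Proposition \ref{P:Weil}(1), the terms with $k\le X^{1-\vartheta}$ contribute $O(X^{(1-\vartheta)/2})$. If $N\ge X^{1+\vartheta}$, then $F_\pm\ll X^{-\vartheta/2}$, and the same bound holds for the whole sum. If $N<X^{1+\vartheta}$, then $F_\pm$ has total variation $O(X^{2\vartheta})$ on $[X^{1-\vartheta},X]$. Partial summation and Theorem \ref{T:Sun} bound this range by
\[
X^{2\vartheta+\frac{143}{294}(1+\vartheta)}\le X^{0.497}\le X^{(1-\vartheta)/2}.
\]
Since $(1-\vartheta)/2=\frac12-\frac1{500}$, the lemma follows.
\end{proof}

To finish the proof, fix a smooth $\psi_3\ge0$ supported in $[-\frac18,\frac18]$ with integral $1$, and take $W(x,y):=V(Kx)\psi_3(y)$. Unfolding and \eqref{E:Achi} give, with $\tilde m:=m-\frac1{24}$,
\[
\int_0^1U_W(\bn(-\theta))\,e(\tilde m\theta)\,d\theta=\frac{e(-\frac18)}M\int_\R\psi_3(y)\,e\Big(-\frac{\tilde my}M\Big)dy\ \sum_kV(k)A_k(N,m).
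\]
For $|m|\le M$ the integral over $y$ has real part at least $\frac12$. By Bessel's inequality, the left side of Proposition \ref{P:LS} is therefore at most
\begin{equation}\label{E:horo}
4M^2\int_0^1|U_W(\bn(-\theta))|^2d\theta.
\end{equation}

Left multiplication by the two-dimensional group of lower triangular matrices with positive diagonal is generated on $\Omega$ by the vector fields
\[
\alpha C\,\partial_C-\alpha^2\partial_\alpha-C^{-2}\partial_\beta\qquad\text{and}\qquad2\alpha\,\partial_\alpha-C\,\partial_C.
\]
These commute with right translations. They send $U_W$ to $U_{W_1}$ and $U_{W_2}$, where
\[
W_1=\frac{xy}M\partial_xW-\frac{y^2}M\partial_yW-\frac{2\pi in}{K^2x^2}W,\qquad W_2=2y\,\partial_yW-x\,\partial_xW.
\]
Both are admissible, because $n\le K^2$ and $M\ge1$.

Apply Sobolev's inequality, with derivatives of order at most two, to $b\mapsto U_W(b\,\bn(-\theta))$ on a fixed compact neighborhood of the identity in the lower triangular group. Then integrate over $0\le\theta\le1$. The products $b\,\bn(-\theta)$ fill a fixed compact subset of $\mathcal G$, on which $db\,d\theta$ is comparable to Haar measure. This set covers each point of $\mathcal G/\Gamma$ a bounded number of times. Hence the integral in \eqref{E:horo} is $\ll\sum_{W'}\int_{\mathcal G/\Gamma}|U_{W'}|^2$, where $W'$ runs over a bounded number of admissible functions. Lemma \ref{L:norm} now gives Proposition \ref{P:LS}. \qed

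\begin{thebibliography}{99}

\bibitem{AA16} S. Ahlgren and N. Andersen, \emph{Algebraic and transcendental formulas for the smallest parts function}, Adv. Math. \textbf{289} (2016), 411--437.

\bibitem{AA18} S. Ahlgren and N. Andersen, \emph{Kloosterman sums and Maass cusp forms of half integral weight for the modular group}, Int. Math. Res. Not. (2018), 492--570.

\bibitem{AD19} S. Ahlgren and A. Dunn, \emph{Maass forms and the mock theta function $f(q)$}, Math. Ann. \textbf{374} (2019), 1681--1718.

\bibitem{And76} G. Andrews, \emph{The theory of partitions}, Addison-Wesley, 1976.

\bibitem{ACK13} G. Andrews, S. H. Chan, and B. Kim, \emph{The odd moments of ranks and cranks}, J. Combin. Theory Ser. A \textbf{120} (2013), 77--91.

\bibitem{AG88} G. Andrews and F. Garvan, \emph{Dyson's crank of a partition}, Bull. Amer. Math. Soc. \textbf{18} (1988), 167--171.

\bibitem{AS54} A. O. L. Atkin and H. P. F. Swinnerton-Dyer, \emph{Some properties of partitions}, Proc. London Math. Soc. \textbf{4} (1954), 84--106.

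\bibitem{BCN} K. Bringmann, W. Craig, and C. Nazaroglu, \emph{Precision asymptotics for partitions featuring false-indefinite theta functions}, arXiv:2409.17818.

\bibitem{BM11} K. Bringmann and K. Mahlburg, \emph{An extension of the Hardy--Ramanujan circle method and applications to partitions without sequences}, Amer. J. Math. \textbf{133} (2011), 1151--1178.

\bibitem{BM14} K. Bringmann and K. Mahlburg, \emph{Asymptotic inequalities for positive crank and rank moments}, Trans. Amer. Math. Soc. \textbf{366} (2014), 1073--1094.

\bibitem{BMR14} K. Bringmann, K. Mahlburg, and R. Rhoades, \emph{Taylor coefficients of mock-Jacobi forms and moments of partition statistics}, Math. Proc. Cambridge Philos. Soc. \textbf{157} (2014), 231--251.

\bibitem{BN19} K. Bringmann and C. Nazaroglu, \emph{A framework for modular properties of false theta functions}, Res. Math. Sci. \textbf{6} (2019); arXiv:1904.05377.

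\bibitem{Ces} G. Cesana, \emph{Fourier coefficients of weight zero mixed false modular forms}, arXiv:2303.14025.

\bibitem{DFI95} W. Duke, J. Friedlander, and H. Iwaniec, \emph{Equidistribution of roots of a quadratic congruence to prime moduli}, Ann. of Math. \textbf{141} (1995), 423--441.

\bibitem{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, Amer. Math. Soc., 2004.

\bibitem{LZ99} R. Lawrence and D. Zagier, \emph{Modular forms and quantum invariants of $3$-manifolds}, Asian J. Math. \textbf{3} (1999), 93--107.

\bibitem{Rad37} H. Rademacher, \emph{On the partition function $p(n)$}, Proc. London Math. Soc. \textbf{43} (1937), 241--254.

\bibitem{Rho13} R. Rhoades, \emph{Families of quasimodular forms and Jacobi forms: the crank statistic for partitions}, Proc. Amer. Math. Soc. \textbf{141} (2013), 29--39.

\bibitem{Sun} Q. Sun, \emph{Uniform bounds for Kloosterman sums of half-integral weight, same-sign case}, J. Number Theory (2025); arXiv:2309.05233.

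\end{thebibliography}

\end{document}
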